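# Effective Mass of a ⁴He Atom in the Fluctuation Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-consistent equation for the long-wave part of the one-particle spectrum of a Bose liquid is studied without assuming a form for the spectrum. The equation is proved to have a solution of prescribed density at every temperature and every strength of the repulsion. The resulting effective mass is free of infra-red divergences in both phases. This includes the interval $0.97\lesssim T/T_c<1$, which the random-phase formula of Vakarchuk, Hryhorchak, Pastukhov, and Prytula leaves open. Near the critical point the mass vanishes as $\xi^{-\eta}$ in the normal phase and as $n_0^{\eta/(1+\eta)}$ in the superfluid phase, where $\xi$ is the correlation length and $n_0$ is the condensate fraction. The index $\eta\approx0.110$ was previously obtained by substituting a power law into the equation. Here the power law itself is proved. The results concern this equation, not the exact many-body problem.

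## 1. Introduction

London's picture of the λ-transition as a Bose–Einstein condensation [1] gives too high a transition temperature. Feynman attributed the difference to an effective mass acquired by an atom in the liquid [2]. Long-wave fluctuations act in the opposite direction: they stiffen the spectrum at small momenta and raise the transition temperature of a dilute gas [3].

Vakarchuk and Prytula derived an equation for the renormalized spectrum that contains both effects [4]. Vakarchuk, Hryhorchak, Pastukhov, and Prytula [5] evaluated it for a quadratic spectrum and obtained a formula for the effective mass in both phases. They isolated a term $\Delta_\infty$ whose contribution grows logarithmically near the transition, and omitted it. Their formula therefore excludes the interval $0.97\lesssim T/T_c\le1$. The coefficient of the logarithm gives the random-phase index $4/3\pi^2$ of work [6]. Later $1/N$ calculations [7] include the quantum corrections systematically, but also produce logarithms near $T_c$.

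If the renormalized spectrum is kept inside $\Delta_\infty$, one arrives at Bray's self-consistent screening approximation [8]. Bray, and later Alford, Berges, and Cheyne [9], found its index by inserting a power law at the critical point. Equations of this type were treated numerically at $T_c$ in work [3], and the related two-particle-irreducible expansion was recently applied to Bose gases between zero and the critical temperature [10]. To our knowledge, it has not been proved that the equation has solutions close to the transition, or that they approach the assumed power law. This is not a formality: in a neighbouring approximation, the solution disappears over a whole temperature interval [11].

The aim of this work is to prove both statements for the one-component liquid, where no small parameter is available, and thereby to extend the effective mass of [5] into the fluctuation region. We write the equation in spectral form, as is done in numerical work [12], and use Schauder's theorem, which was applied to another Dyson equation in [13].

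## 2. General Formulas

We follow the notation of [5]. Let $\beta=1/T$, let $\rho$ be the density and $\bar z_0$ the activity, and let $\nu_0>0$ be the zero Fourier component of the potential. We write $\int_q=\int d^3q/(2\pi)^3$. The density satisfies

$$\rho=\rho n_0+\int_p \bar n_p,\qquad \bar n_p=\frac{\bar z_0}{e^{\beta\bar\varepsilon_p}-\bar z_0}.\tag{1}$$

In [5] the correction to the spectrum is split into two parts. The regular part leads to the mass $m^*/(1+F(T))$, which is the final result of that work. We denote it by $m_r$ and take it as given. In the singular part, $\bar n_p$ is replaced by $\bar z_0/(1-\bar z_0+\beta\bar\varepsilon_p)$, and the interaction by its long-wave value $\lambda_0=\beta\rho\nu_0$. Thus

$$\bar\varepsilon_p=\frac{\hbar^2p^2}{2m_r}+\Delta_\infty(p),\qquad 
\Delta_\infty(p)=\frac{\bar z_0p_0^2}{\beta\rho}\int_q\frac{\lambda_0\,[G(|\mathbf p+\mathbf q|)-G(q)]}{1+\lambda_0\bar S_0(q)},\tag{2}$$

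where

$$p_0^2=\frac{2m_r}{\beta\hbar^2},\qquad \frac1{G(p)}=p_0^2(1-\bar z_0+\beta\bar\varepsilon_p),$$

$$\bar S_0=1+\frac{p_0^4}{\rho}\Pi+2n_0p_0^2G,\qquad \Pi(q)=\int_kG(k)G(|\mathbf k+\mathbf q|).$$

For a quadratic spectrum these are the long-wave expressions of [5], with the unit term of $\bar S_0$ retained in both phases. As in [5], the sum over wave vectors is replaced by an integral in the superfluid phase too.

We keep the unknown spectrum everywhere in (2). With

$$u=\frac{\lambda_0p_0^4}{(1+\lambda_0)\rho},\qquad M=\frac{\rho n_0}{p_0^2},$$

the equation reads

$$\frac1{G(p)}=p^2+p_0^2(1-\bar z_0)+\bar z_0\int_qK(q)\,[G(|\mathbf p+\mathbf q|)-G(q)],\qquad \frac1K=\frac1u+\Pi+2MG.\tag{3}$$

Here $(1-\bar z_0)M=0$, and the integral is the limit of integrals over balls. The total effective mass is defined by

$$\frac{m_r}{\bar m}=\frac{d}{dp^2}\frac1{G(p)}\bigg|_{p=0}.\tag{4}$$

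A *Stieltjes function* has the form $f(z)=C+\int_{[0,\infty)}d\sigma(y)/(z+y^2)$ with $C\ge0$ and $\sigma\ge0$. Besides the inversion formula for $\sigma$, we use two known facts [14].

- (i) If $f\not\equiv0$ is a Stieltjes function, so is $1/(zf(z))$.
- (ii) A finite pointwise limit of Stieltjes functions on $z>0$ is a Stieltjes function, and the measures converge vaguely on $[0,\infty)$.

Our unknown is a local exponent $\gamma(y)$, $y>0$. We call it *admissible* if

$$0\le\gamma(y)\le0.17\min(1,u/y),\qquad y^3\gamma(y)\ \text{is nondecreasing}.\tag{5}$$

Put

$$W(y)=\exp\int_y^\infty\gamma(y')\frac{dy'}{y'},\qquad 
w(z)=W(\infty)+\int_0^\infty\frac{y\gamma W\,dy}{y^2+z}=\int_0^\infty\frac{2yzW\,dy}{(y^2+z)^2}.\tag{6}$$

Condition (5) implies

$$1\le W(y)\le(1+eu/y)^{0.17}.\tag{7}$$

For $\kappa\ge0$ with $\kappa M=0$, we seek the solution in the form

$$G(p)=\frac1{z\,w(z)}=\int\frac{dZ(y)}{z+y^2},\qquad z=p^2+\kappa^2.\tag{8}$$

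The second equality follows from (i), and $Z$ is nondecreasing with $Z(\infty)=1$. Let $\sigma$ be the image of $dZ$ under $y\mapsto x=\sqrt{y^2+\kappa^2}$, and let $Z_2(x)=(\sigma*\sigma)([0,x])$. The elementary formula

$$\int_q\frac1{(q^2+t^2)(|\mathbf p+\mathbf q|^2+x^2)}=\frac1{4\pi}\int_{x+t}^\infty\frac{dx'}{p^2+x'^2}\tag{9}$$

gives $\Pi(p)=\frac1{4\pi}\int_0^\infty Z_2(x)\,dx/(p^2+x^2)$.

Hence $1/K$ is a Stieltjes function of $p^2$. By (i) and $K(\infty)=u$, there is a measure $\tau\ge0$ on $(0,\infty)$ such that

$$K(p)=K(0)+\int\frac{p^2\,d\tau(t)}{t^2(t^2+p^2)}=u-\int\frac{d\tau(t)}{t^2+p^2}.$$

In particular,

$$\tau([0,p])\le2p^2K(p).\tag{10}$$

Consider $B(p)=8p/K(p)$ for $\operatorname{Re}p>0$. Each of its three terms has a nonnegative real part, and $\operatorname{Re}(8p\Pi)$ is the Poisson integral of the even extension of $Z_2$. Since $Z_2(t)>0$ for $t>2\kappa$, the inversion formula gives

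$$d\tau(t)=\frac{16t^2}{\pi}\operatorname{Re}\frac1{B(it)}\,dt\le\frac{16t^2\,dt}{\pi Z_2(t)},\qquad t>2\kappa.\tag{11}$$

There is no weight on $t\le2\kappa$, because $0<K(it)\le u$ for $0<t<2\kappa$.

Let $Q(x)=(\sigma*\tau)([0,x])$. The constant $u$ in $K$ does not contribute to the integral in (3). The remainder converges absolutely, and by (9) it equals

$$\frac1{4\pi}\int_0^\infty Q(x)\Big[\frac1{x^2}-\frac1{x^2+p^2}\Big]dx.$$

By (6) and (8), $1/G(p)-1/G(0)-p^2$ is the integral of the same bracket against $y^3\gamma W\,dy$. Therefore (3) holds whenever

$$\gamma(y)=\frac{\bar z_0\,Q(x)}{4\pi xy^2W(y)},\qquad x=\sqrt{y^2+\kappa^2},\qquad \bar z_0=1-\frac{\kappa^2w(\kappa^2)}{p_0^2}>0.\tag{12}$$

We call such solutions admissible.

## 3. Estimates for the Spectral Weight

In this section we show that $Z$ is close to $V=1/W$. We assume only that $0\le a\le\gamma\le b\le0.17$, that $y^3\gamma$ is nondecreasing, and that $-yW'/W=\gamma$. The functions $w$ and $Z$ are then defined by (6) and (8).

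Put $s(y)=Z(y)W(y)$, and let $s_+$ and $s_-$ be its supremum and infimum. We claim that

$$1-1.01\,b^2\le s_-\le s_+\le1,\tag{13}$$

$$s_+-s_-\le0.311\,(b-a)\qquad\text{if }b\le0.14.\tag{14}$$

Here and below, $\psi=\Gamma'/\Gamma$. Numerical constants come from tabulated values of $\Gamma$ and $\psi$ and are rounded in the unfavourable direction.

Fix $\mu>0$ and put $z=-\mu^2\zeta$ with $|\zeta|=1$. The average over this circle is denoted by $\langle\cdot\rangle$, and its $L^2$ norm by $\|\cdot\|$. Expanding (6), we find

$$\frac{w}{W(\mu)}=1+v,\qquad v=\sum_{n\ge1}(\alpha_n\zeta^n-\beta_n\zeta^{-n}),$$

$$\alpha_n=2n\int_0^\infty e^{-2nt}\Big[1-\frac{W(\mu e^t)}{W(\mu)}\Big]dt\in\Big[\frac a{2n+a},\frac b{2n+b}\Big],$$

$$\beta_n=2n\int_0^\infty e^{-2nt}\Big[\frac{W(\mu e^{-t})}{W(\mu)}-1\Big]dt\in\Big[\frac a{2n-a},\frac b{2n-b}\Big].$$

Consequently,

$$\|v\|^2\le\frac{(\pi b/2)^2}{\sin^2(\pi b/2)}-1\le0.835\,b^2.\tag{15}$$

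Next we bound $\operatorname{Re}v$ from below. Let $\phi(t)=\gamma(\mu e^t)W(\mu e^t)/W(\mu)$. Then

$$\operatorname{Re}v=\int_0^\infty[\phi(t)-\phi(-t)]\,k(t)\,dt,\qquad k(t)=\operatorname{Re}\frac{\zeta}{e^{2t}-\zeta}\in\Big[-\frac1{e^{2t}+1},\frac1{e^{2t}-1}\Big].$$

The monotonicity of $y^3\gamma$ gives $\phi(t)\ge e^{-(6+2b)t}\phi(-t)$. Also $\phi(t)\le b$ and $\phi(-t)\le be^{bt}$. Hence

$$-bD(t)\le\phi(t)-\phi(-t)\le b,\qquad D(t)=e^{bt}-e^{-(6+b)t}.$$

Since $D\ge1-e^{-2t}$, the integrand is at least $-bD/(e^{2t}-1)$ for either sign of $k$. Therefore

$$\operatorname{Re}(1+v)\ge1-\frac b2\big[\psi(4+b/2)-\psi(1-b/2)\big]\ge R:=1-1.01\,b.\tag{16}$$

Thus $1/w$ stays locally bounded up to the cut, and $dZ$ has a locally bounded density for $y>0$.

By (8), the function $1/w=z\int dZ/(z+y^2)$ has mean $Z(\mu)$ on the circle. Its Fourier coefficients are nonpositive for positive powers of $\zeta$ and nonnegative for negative powers. Those of $w$ have the opposite signs. Parseval's identity for $\langle w\cdot w^{-1}\rangle=1$ then shows that $1-s(\mu)$ is a sum of nonnegative terms. On the other hand, $\langle v\rangle=0$ gives

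$$s(\mu)=\Big\langle\frac1{1+v}\Big\rangle=1+\Big\langle\frac{v^2}{1+v}\Big\rangle\ge1-\frac{\|v\|^2}R.$$

This proves (13).

Let $\tilde v$ and $\tilde s$ correspond to another radius. Then

$$s-\tilde s=\Big\langle(v-\tilde v)\Big[\frac v{1+v}+\frac{\tilde v}{(1+v)(1+\tilde v)}\Big]\Big\rangle.$$

For $b\le0.14$, the intervals for $\alpha_n$ and $\beta_n$ give

$$\|v-\tilde v\|^2\le(b-a)^2\sum_{n\ge1}\Big[\frac1{4n^2}+\frac{4n^2}{(2n-b)^4}\Big]\le0.927\,(b-a)^2.$$

By the Cauchy–Schwarz inequality, (15), and (16),

$$|s-\tilde s|\le0.963\,(b-a)\cdot0.914\,b\,(R^{-1}+R^{-2}).$$

This proves (14).

We shall also use a comparison rule. If two distribution functions on the half-line are ordered, so are the distribution functions of their self-convolutions. The self-convolution of $y^b$ in this sense is $c(b)y^{2b}$, where

$$c(b)=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}.$$

## 4. Existence of a Solution at Every Temperature

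Functions obeying (5) form a convex set, which is compact in $L^1(dy/(1+y^2))$ by Helly's theorem. For given $\gamma,\kappa,M$, denote the right-hand side of the first equation (12) by $\hat\gamma$, with $\bar z_0$ replaced by its positive part. We verify that $\hat\gamma$ obeys (5).

The function $y^3\hat\gamma=\bar z_0Q(x)(y/x)V(y)/4\pi$ is a product of nondecreasing factors.

Since $Q$ vanishes for $x<3\kappa$, we may assume $x/y\le3/\sqrt8$. By (10), $Q(x)\le2x^2u$, and so

$$\hat\gamma\le\frac{ux}{2\pi y^2}\le0.17\,\frac uy.$$

It remains to prove $\hat\gamma\le0.17$. Put $b=0.17$ and $\delta=1.01b^2$. For $y'\le y$, inequality (13) gives

$$(1-\delta)V(y)(y'/y)^b\le Z(y')\le V(y).$$

Using $\sqrt{y'^2+\kappa^2}\le y'+\kappa$ and the comparison rule, we obtain

$$Z_2(t+2\kappa)\ge(1-\delta)^2c(b)V(y)^2(t/y)^{2b},\qquad 0<t\le x-3\kappa.$$

We insert this and (11) into $Q(x)=\int\sigma([0,x-t])\,d\tau(t)$ and use $y\le x$. The result is

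$$\hat\gamma\le\frac{4I}{\pi^2(1-\delta)^2c(b)},\qquad I=\frac1{xy^2}\int_0^{x-3\kappa}(t+2\kappa)^2\Big(\frac xt\Big)^{2b}dt.$$

With $k=\kappa/x\le1/3$ and $(1-3k)^{0.66}\le1-1.98k$, integration gives

$$(3-2b)I\le\frac{(1-1.98k)(1+0.41k+5.9k^2)}{1-k^2}\le1.$$

The last step holds because $1.57-6.09k+11.68k^2>0$. Since $c(0.17)>0.962$, we conclude that $\hat\gamma<0.169$.

The map $(\gamma,\kappa,M)\mapsto\hat\gamma$ is continuous. Indeed, let the functions $\gamma$ converge almost everywhere, and let $\kappa$ and $M$ converge. Then $\bar z_0$ converges, and $w,G,\Pi,K$ converge at positive arguments by dominated convergence. By (ii), $\sigma$ and $\tau$ converge vaguely on $[0,\infty)$. So does their convolution, because both are supported on the half-line. Hence $Q$ and $\hat\gamma$ converge pointwise.

Schauder's theorem now gives a fixed point for every $M\ge0$ with $\kappa=0$, and for every $0<\kappa<p_0$ with $M=0$. In the second case $\bar z_0>0$, since otherwise $\gamma=0$ and $\bar z_0=1-\kappa^2/p_0^2$, a contradiction.

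To prescribe the density, introduce $\theta\in[-\rho/p_0^2,\,p_0]$ and put $\kappa=\max(\theta,0)$, $M=\max(-\theta,0)$. Let $\mathcal N(\gamma,\theta)$ be the right-hand side of (1), with $\rho n_0=p_0^2M$ and $p_0^2\beta\bar\varepsilon_p=1/G(p)-1/G(0)$.

Since $p_0^2\beta\bar\varepsilon_p\ge p^2$, the function $\mathcal N$ is continuous by dominated convergence. It exceeds $\rho$ at the left endpoint. It vanishes at the right endpoint, where $\bar z_0=0$.

We supplement $\gamma\mapsto\hat\gamma$ by the map $\theta\mapsto\theta+(\mathcal N-\rho)/p_0^2$, projected onto the interval. The combined map has a fixed point, which cannot lie at an endpoint. Therefore $\mathcal N=\rho$ there, and in particular $\bar z_0>0$.

Thus **Eqs. (1) and (3) have an admissible solution for all $T,\rho,\nu_0,m_r>0$.**

## 5. Calculations in the Superfluid Phase

Let $M>0$, so that $\kappa=0$ and $\bar z_0=1$. Then $m_r/\bar m=W(0)$, and we must show that this quantity is finite.

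From (8), $G(y)\ge Z(y)/2y^2$. Together with (10) and $K\le1/(2MG)$, this gives

$$Q(y)\le Z(y)\cdot2y^2K(y)\le\frac{2y^4}M.$$

By (12), $-W'=Q/(4\pi y^4)\le1/(2\pi M)$. Hence, for every $y>0$,

$$W(y)\le\frac{m_r}{\bar m}\le W(y)+\frac y{2\pi M}.\tag{17}$$

The infra-red scale $y_0$ of this phase is the unique root of $y_0=MW(y_0)$. At this scale (17) becomes

$$W(y_0)\le\frac{m_r}{\bar m}\le\Big(1+\frac1{2\pi}\Big)W(y_0).\tag{18}$$

## 6. Calculations at the Critical Point

At $\kappa=M=0$ and small wave vectors, the term $1/u$ in (3) becomes negligible; this is justified in Section 8. Equations (11) and (12) then reduce to the scale-free equation

$$\gamma(\mu)=\frac4{\pi^2}V(\mu)\int_0^1t^2Z\big(\mu(1-t)\big)\operatorname{Re}\frac1{B(i\mu t)}\,dt,\qquad B(it)=Z_2(t)+iH[Z_2](t).\tag{19}$$

Here

$$H[f](t)=\frac{2t}\pi\,\mathrm{P}\!\!\int_0^\infty\frac{f(x)\,dx}{x^2-t^2}$$

is the Hilbert transform of an even function, an isometry of $L^2(0,\infty)$. Inserting $Z=V=1$ on the right of (19) returns the random-phase value $4/3\pi^2$.

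We shall prove that **every solution of (19) with $0\le\gamma\le0.17$ and nondecreasing $y^3\gamma$ is constant.**

Let $a=\inf\gamma$ and $b=\sup\gamma$. Equation (19) is invariant under rescaling of $y$ and of $W$, so it suffices to estimate it at $\mu=1$ with $V(1)=1$.

Let $V_2$ be the self-convolution of $V$, and put $B_V=V_2+iH[V_2]$. The comparison rule gives

$$c(b)\le V_2(t)/V(t)^2\le c(a),\qquad \Lambda^{2a}\le V_2(\Lambda t)/V_2(t)\le\Lambda^{2b}\quad(\Lambda\ge1).$$

In $H[V_2](t)$ we may replace $V_2(x)$ by $V_2(x)-V_2(t)$, because $H[1]=0$. The integrand is then monotone in the local exponent of $V_2$. Since $H[x^{2a}](t)=t^{2a}\tan\pi a$, it follows that

$$\tan\pi a\le H[V_2]/V_2\le\tan\pi b.$$

Moreover, $t^b\le V(t)\le t^a$ for $t\le1$. Therefore

$$U(a,b)\le\frac4{\pi^2}\int_0^1t^2V(1-t)\operatorname{Re}\frac1{B_V(it)}\,dt\le U(b,a),\tag{20}$$

where

$$U(b,a)=\frac4{\pi^2}\,\frac{\Gamma(3-2b)\Gamma(1+a)}{\Gamma(4-2b+a)}\,\frac{\cos^2\pi a}{c(b)}.$$

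The function $U$ increases in its first argument and decreases in the second.

We now estimate the error made in passing from $Z$ to $V$. Put

$$d=s_+-s_-,\qquad \bar s^2=(s_+^2+s_-^2)/2,\qquad f=Z_2-\bar s^2V_2.$$

Since $s_-^2V_2\le Z_2\le s_+^2V_2$, we have $|f|\le dV_2$. The derivatives of $X/(X^2+Y^2)$ in $X$ and $Y$ are bounded in modulus by $1/X^2$ and $0.65/X^2$. Hence

$$\Big|\operatorname{Re}\frac1B-\operatorname{Re}\frac1{\bar s^2B_V}\Big|\le\frac{dV_2+0.65\,|H[f]|}{s_-^4V_2^2}.$$

Split $f=f_1+f_2$ into its parts on $x<1$ and $x>1$. By the isometry, $H[f_1]$ has $L^2$ norm at most $dV_2(1)$. For $t<1$, expanding the kernel gives

$$|H[f_2](t)|\le\frac2\pi\,dV_2(1)\sum_{n\ge0}\frac{t^{2n+1}}{2n+1-2b}.$$

We use $Z(1-t)\le1$, $V_2(t)\ge V_2(1)t^{2b}$, and $V_2(1)\ge c(b)$, and apply the Cauchy–Schwarz inequality to the term with $f_1$. Replacing $B$ by $\bar s^2B_V$ then changes the right-hand side of (19) by at most

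$$\frac{4d}{\pi^2c(b)s_-^4}\bigg[\frac1{3-2b}+\frac{0.65}{\sqrt{5-8b}}+\frac{1.3}\pi\sum_{n\ge0}\frac1{(2n+1-2b)(2n+4-4b)}\bigg]\le\frac{0.412\,d}{s_-^4}.$$

The coefficient of $d/s_-^4$ increases with $b$. At $b=0.17$ the three terms in brackets are below $0.3760$, $0.3407$, and $0.2601$.

Combining this estimate with (20), we arrive at

$$a\ge\frac{s_-}{\bar s^2}U(a,b)-\frac{0.412\,d}{s_-^4},\qquad b\le\frac{s_+}{\bar s^2}U(b,a)+\frac{0.412\,d}{s_-^4}.\tag{21}$$

By (13), $s_-/\bar s^2\ge0.999$. Also $s_+/\bar s^2\le1/s_-$.

We first use (21) to narrow the range of $\gamma$. Suppose $A_0\le a\le b\le B_0$, and put $\delta=1.01B_0^2$ and $E=0.412\,\delta/(1-\delta)^4$. Then $A_1\le a\le b\le B_1$ for any

$$A_1\le0.999\,U(A_0,B_0)-E,\qquad B_1\ge\frac{U(B_0,A_1)}{1-\delta}+E.$$

Three steps give the following values.

| $A_0$ | $B_0$ | $E\le$ | $U(A_0,B_0)\ge$ | $A_1$ | $U(B_0,A_1)\le$ | $B_1$ |
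|---|---|---|---|---|---|---|
| 0 | 0.170 | 0.0136 | 0.0746 | 0.060 | 0.1380 | 0.156 |
| 0.060 | 0.156 | 0.0112 | 0.0844 | 0.073 | 0.1306 | 0.146 |
| 0.073 | 0.146 | 0.0097 | 0.0897 | 0.079 | 0.1267 | 0.140 |

Thus $a,b\in[0.079,0.140]$. Consequently $s_-\ge0.98$, and (14) applies.

On the square $[0.079,0.140]^2$ we have $U(b,a)/\cos^2\pi a\le0.134$, and

$$(\partial_b-\partial_a)U(b,a)=\frac{U(b,a)}{\cos^2\pi a}\big[L\cos^2\pi a+\pi\sin2\pi a\big],$$

$$L=2[\psi(4-2b+a)-\psi(3-2b)]+2[\psi(1+2b)-\psi(1+b)]+[\psi(4-2b+a)-\psi(1+a)].$$

Each term of $L$ is monotone in both arguments, and the values at the corners give

$$L\le0.820+0.352+1.688=2.86.$$

The function $2.86\cos^2\pi a+\pi\sin2\pi a$ increases on our interval and stays below $4.77$. So the derivative is at most $0.64$. Integrating along the segment from $(a,b)$ to $(b,a)$, we obtain

$$U(b,a)-U(a,b)\le0.64\,(b-a).$$

Subtracting the inequalities (21) and using (14), we find

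$$b-a\le\Big[\frac{0.64}{0.98}+0.311\Big(\frac{0.134}{0.98^2}+\frac{0.824}{0.98^4}\Big)\Big](b-a)\le0.98\,(b-a).$$

Hence $a=b$, as claimed.

Denote the constant by $\eta$. For $W=y^{-\eta}$, formula (6) gives $w=z^{-\eta/2}(\pi\eta/2)/\sin(\pi\eta/2)$. Averaging $1/w$ over the circle yields $s=\sin^2(\pi\eta/2)/(\pi\eta/2)^2$. Equation (19) becomes $\eta s=U(\eta,\eta)$, which the reflection formula for $\Gamma$ turns into

$$(2-\eta)(3-\eta)\sin^2\frac{\pi\eta}2=2\eta(1-2\eta)\cos\pi\eta.\tag{22}$$

The ratio of the left side to the right increases on $(0,1/2)$, so the root there is unique: $\eta\approx0.110$. This is the equation found from the power-law substitution in [8, 9] for a two-component order parameter.

## 7. Calculations in the Normal Phase

Let $M=0$ and $\kappa>0$. By (12), $\gamma(y)=0$ for $y<\sqrt8\,\kappa$. Thus $G$ has an isolated pole at $p^2=-\kappa^2$, and $\xi=1/\kappa$ is the correlation length. From (4) and (8),

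$$\frac{m_r}{\bar m}=1+\int_{\sqrt8\kappa}^\infty\frac{y^3\gamma W\,dy}{(y^2+\kappa^2)^2}.$$

The infra-red scale of this phase is $y_0=\kappa$. Since $y^2/(y^2+\kappa^2)\ge8/9$ under the integral,

$$\frac{64}{81}W(y_0)\le\frac{m_r}{\bar m}\le W(y_0).\tag{23}$$

The bound (7) can be sharpened in this phase. Because $H[Z_2]\ge0$, we have $\operatorname{Im}B(it)\ge8t/u$, and so $\operatorname{Re}(1/B)\le u/16t$. Then (11) gives $Q(x)\le ux^2/2\pi$. Together with Section 4, this yields

$$\gamma\le0.17\,\bar z_0\min(1,u/12y).$$

Integrating from $y=\sqrt8\,\kappa$ and using $e<\sqrt8$, we obtain

$$W(y_0)\le(1+u\xi/12)^{0.17\bar z_0}.\tag{24}$$

## 8. Final Expressions for the Effective Mass

It remains to connect Section 6 with the solutions of the full equation. Let $u$ and $p_0$ stay in a compact subset of $(0,\infty)$, and put $y_0=0$ for a critical solution. We show that, uniformly over admissible solutions,

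$$\gamma(\mu)\to\eta\qquad\text{as }\mu\to0,\quad y_0/\mu\to0.\tag{25}$$

Take any sequence of solutions and scales $\mu$ satisfying these two conditions. Measure wave vectors in units of $\mu$, and replace $W$ by $W/W(\mu)$. Equations (8)–(12) keep their form, with

$$\kappa\to\frac\kappa\mu,\qquad \frac1u\to\frac{\mu W(\mu)^2}u,\qquad M\to\frac{MW(\mu)}\mu.$$

All three parameters tend to zero. For the second, this follows from (7). For the third, it follows from $MW(\mu)\le MW(y_0)=y_0$. Also $\bar z_0\to1$, by (7) and (12).

By Helly's theorem, a subsequence of the rescaled exponents converges almost everywhere. The rescaled functions obey

$$W(y)\le\max(1,y^{-0.17}),\qquad Z_2(x)\le\max(1,x^{0.34}),$$

where the second bound uses (13). These bounds allow passage to the limit in $w$ and $\Pi$, and hence in $K$.

As in Section 4, the measures $\sigma$ and $\tau$ converge vaguely. The limiting $\tau$ is given by (11) with $B=8p\Pi$ and has no atoms, so $Q$ converges at every point. The limiting exponent therefore solves (19) and equals $\eta$. Since the sequence was arbitrary, (25) follows.

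We integrate (25) with respect to $\ln y$. The two ends of the range contribute bounded amounts, by (5). Hence

$$W(y_0)=y_0^{-\eta+o(1)},\qquad y_0\to0.$$

In the superfluid phase, $y_0\to0$ as $M\to0$ by (7), and $M=y_0/W(y_0)=y_0^{1+\eta+o(1)}$. At the critical point, the same integration and (6) give $w(p^2)=p^{-\eta+o(1)}$.

Combining these relations with (7), (17), (18), (23), and (24), we obtain the main result.

**Equations (1) and (3) have an admissible solution at every temperature and every $\nu_0>0$. For given $u$ and $p_0$, Eq. (3) also has one for every $M\ge0$ and for every $\xi>1/p_0$. Every admissible solution has the following properties, with $\eta$ the root of (22).**

1. In the superfluid phase,
$$1<\frac{m_r}{\bar m}\le\inf_{y>0}\Big[\Big(1+\frac{eu}y\Big)^{0.17}+\frac y{2\pi M}\Big],\qquad \frac{\bar m}{m_r}=n_0^{\eta/(1+\eta)+o(1)}\quad(n_0\to0).\tag{26}$$

2. At the critical point,
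$$\bar\varepsilon_p=p^{2-\eta+o(1)}\quad(p\to0).\tag{27}$$

3. In the normal phase,
$$1<\frac{m_r}{\bar m}\le\Big(1+\frac{u\xi}{12}\Big)^{0.17\bar z_0},\qquad \frac{\bar m}{m_r}=\xi^{-\eta+o(1)}\quad(\xi\to\infty).\tag{28}$$

The limits are taken with $u$, $p_0$, and $\rho$ confined to a compact range of positive values. Numerically, $\eta/(1+\eta)\approx0.099$.

The upper bounds in (26) and (28) tend to unity as $u/M\to0$ and as $\bar z_0\ln(1+u\xi)\to0$, respectively. In these limits $\bar m$ reduces to the mass $m_r$ of work [5].

## 9. Conclusions

The term omitted from the effective mass in [5] has been retained and treated self-consistently. The resulting equation is solvable at every temperature, with no restriction on the strength of the repulsion. The effective mass is positive and finite for every admissible solution except a critical one, so no fluctuation interval has to be excluded.

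Near the critical point, the logarithm of the random-phase approximation is replaced by the power laws (26)–(28). The value of $\eta$ is due to Bray [8], and the exponent in (26) agrees with Josephson's scaling relation [15]. What is new is the proof that solutions exist in both phases and that all admissible solutions obey these laws.

The result has three limitations.

- Equation (3) is itself an approximation. Its index $0.110$ is closer than $4/3\pi^2\approx0.135$ to the accepted value $0.038$ [16], but the difference remains large.
- Uniqueness of the solution has not been proved. The critical laws are expressed through $n_0$ and $\xi$, and we have not shown that these quantities depend continuously on $T$ at fixed density.
- The regular mass $m_r$ is taken from [5]. The heat capacity and the numerical value of $T_c$ have not been recalculated.
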